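\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}

\title{Gaussian statistics for the BBM equation:\\ a short proof of stability through Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short self-contained proof is given of de Suzzoni's theorem on the stability of a Gaussian statistics under the Benjamin-Bona-Mahony flow. It follows the density of the measure instead of comparing solutions, and it replaces the exponential growth in time by a polynomial one.
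\end{abstract}

\tableofcontents

\section{Introduction}

In wave turbulence, the initial datum of a non linear equation is random, and one asks what becomes of its law. The question goes back to Peierls \cite{Pe} and to Brout and Prigogine \cite{BP}. It has an exact answer for the invariant measures of Gibbs type studied by Lebowitz, Rose and Speer \cite{LRS} and by Bourgain \cite{Bo}. The next case is that of a law close to an invariant one. De Suzzoni \cite{dS1} treated it for the Benjamin-Bona-Mahony (BBM) equation
\begin{equation}\label{bbm}
\partial_t(1-\partial_x^2)u+\partial_x\Big(u+\frac{u^2}{2}\Big)=0,\qquad x\in\T=\R/2\pi\Z ,
\end{equation}
where $u$ is real valued. This equation has a unique global flow $\psi(t)$ on $L^2$, see \cite{BT,Ro}. The estimates below involve only its restriction to $H^{1/4}$, which is constructed along the way.

Write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$ and $\|u\|_{H^s}=\|(1-\partial_x^2)^{s/2}u\|_{L^2}$. Let $e_0=(2\pi)^{-1/2}$, and $e_n=\pi^{-1/2}\cos nx$, $e_{-n}=\pi^{-1/2}\sin nx$ for $n\ge1$. The unperturbed statistics $\mu$ is the law of
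$$\varphi=\sum_{n\in\Z}\frac{g_n}{\sqrt{1+n^2}}\,e_n ,$$
where the $g_n$ are independent standard real Gaussian variables.

\begin{theo}[\cite{dS1}]\label{inv}
For every Borel set $A\subseteq L^2$ and every $t\in\R$, one has $\mu(\psi(t)A)=\mu(A)$.
\end{theo}

The perturbation is described by a real function $V\in\mathcal C^1(\T)$ such that
$$\|V\|_{\mathcal C^1}:=\|V\|_{L^\infty}+\|\partial_xV\|_{L^\infty}\le\frac12 .$$
The perturbed statistics $\mu_V$ is the law of $m\varphi$, where $m=(1+V)^{-1/2}$. This is the measure built in \cite[Section 3.1]{dS1}. The covariance announced in the introduction of that paper corresponds to $m=(1+V)^{1/2}$ instead, and everything below holds for both choices. The evolution of $\mu_V$ is measured by the characteristic functional
$$Z_V(\lambda,t)=\E\, e^{i\langle\lambda,\psi(t)(m\varphi)\rangle},\qquad \lambda\in L^2 .$$

\begin{theo}\label{main}
There is an absolute constant $C$ such that, for all $V$ as above, all $\lambda\in L^2$ and all $t\in\R$,
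$$|Z_V(\lambda,t)-Z_V(\lambda,0)|\le C\,\|V\|_{\mathcal C^1}\,|t|\,\min\big\{1,\ (1+|t|)^3\|\lambda\|_{L^2}\big\}.$$
\end{theo}

\begin{remark}\label{compare}
The stability theorem of \cite[Section 5.3]{dS1} bounds the same difference by
$$C\|V\|_\infty\|\lambda\|_{L^2}\,e^{c|t|^{6/\epsilon-3}},\qquad 0<\epsilon<\tfrac12,$$
where $\|V\|_\infty=\|V\|_{\mathcal C^1}+\|\partial_x^2V\|_{L^\infty}$ is at most $1/2$. Theorem \ref{main} implies this for all $t$. In the introduction of \cite{dS1}, the time factor is written $|t|^{5/(2\epsilon)}e^{c|t|^{6/\epsilon-2}}$. Since $5/(2\epsilon)>5$, Theorem \ref{main} also gives that form, even with $c=0$, outside any fixed neighbourhood of $t=0$. Near $t=0$ that form is false: Proposition \ref{sharp} shows that the factor $|t|$ is optimal there.
\end{remark}

The proof in \cite{dS1} first establishes Theorem \ref{inv} by Bourgain's globalization argument. It then builds a second flow, proves that it preserves $\mu_V$, and compares the two flows. A shorter route was found by de Suzzoni in \cite{dS2}, which is the closest earlier work. There, $\mu_V$ is coupled with $\mu$, and the difference of two solutions is estimated by splitting both of them in frequency. The estimate is then averaged by means of Theorem \ref{inv}, Jensen's inequality and Gaussian large deviations. This gives a growth $e^{c(1+|t|)^2}$. It also covers non Gaussian perturbations, which are not considered here.

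In both proofs, the exponential comes from the separation of nearby trajectories. The proof below has no need to quantify this separation. The Galerkin flows preserve volume, so the speed at which they move a measure is read on the derivative of its density along the vector field, at time zero. For a Gaussian density, the logarithmic derivative is a cubic polynomial. One integration by parts shows that this polynomial has size $\|V\|_{\mathcal C^1}$, whatever the dimension. No invariance theorem and no large deviation estimate is used, and Theorem \ref{inv} comes out as the case $V=0$.

The tools themselves are known. The transport of a Gaussian measure by a vector field with values in its Cameron-Martin space, here $H^1$, was studied by Cruzeiro \cite{Cr}. The reduction to time zero through Liouville's theorem was used by Tzvetkov and Visciglia \cite{TV} to prove invariance for the Benjamin-Ono equation, and by Tzvetkov \cite{Tz} to prove quasi-invariance of other Gaussian measures for BBM. The integration by parts is an elementary case of the $L^2$ bound for the divergence in Malliavin calculus \cite[Section 1.3]{Nu}. The a priori bound of Proposition \ref{flow} is the argument of Bona and Tzvetkov \cite{BT}, with the high frequencies of the datum kept frozen, as they are in the expansion used by Forlano \cite{Fo}. What is added here is the observation that these tools give the stability theorem directly.

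\paragraph{Plan of the paper}
Section 2 constructs the flow and its Galerkin approximations. Section 3 proves an inequality on Gaussian vectors in finite dimension. Section 4 applies it to BBM, deduces both theorems, and ends with the behaviour at small times.

\section{The flow and its approximations}

The BBM equation is treated as an ordinary differential equation in $H^{1/4}$. From now on, $\|\cdot\|$ is the norm of $H^{1/4}$, and $C$ denotes absolute constants.

\subsection{The vector field}

\begin{definition}
Let $K=(1-\partial_x^2)^{-1}\partial_x$ and $X(u)=-K(u+u^2/2)$, so that \eqref{bbm} reads $\partial_tu=X(u)$. For $N\ge1$, let $\Pi_N$ be the orthogonal projector on $E_N=\operatorname{span}\{e_n:|n|\le N\}$. Call $X_N$ the vector field $\Pi_NX$ on $E_N$, and $\psi_N$ its flow. For $N=\infty$, set $E_\infty=H^{1/4}$, $\Pi_\infty=1$ and $\psi_\infty=\psi$.
\end{definition}

The operator $K$ is bounded from $L^2$ to $H^1$, and $H^{1/4}\subset L^4$ by Sobolev's embedding. Hence
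\begin{equation}\label{lip}
\|X(u)-X(v)\|_{H^1}\le C(1+\|u\|+\|v\|)\,\|u-v\|,\qquad X(0)=0 .
\end{equation}
By the Cauchy-Lipschitz theorem, the flows $\psi_N$, $N\le\infty$, are locally defined and continuous, and a solution extends as long as it stays bounded.

For $z\in H^1$ and $u\in H^{1/4}$, an integration by parts gives
\begin{equation}\label{energy}
\langle z,X(u)\rangle_{H^1}=\int_\T\Big(u+\frac{u^2}2\Big)\partial_xz ,\qquad\text{and in particular}\qquad\langle z,X(z)\rangle_{H^1}=0 .
\end{equation}
For finite $N$, the differential of $X_N$ at $u$ is $w\mapsto-K\Pi_N((1+u)w)$. It is the product of an antisymmetric and a symmetric operator on $(E_N,\langle\cdot,\cdot\rangle)$, so its trace vanishes:
\begin{equation}\label{div}
\operatorname{div}X_N=0 .
\end{equation}

\subsection{Global bound and convergence}

\begin{proposition}\label{flow}
The flows $\psi_N$, $N\le\infty$, are global, and for $u_0\in E_N$,
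\begin{equation}\label{bound}
\|\psi_N(t)u_0\|\le C(1+|t|)^3(1+\|u_0\|)^4 .
\end{equation}
If $u_0^N\in E_N$ tends to $u_0$ in $H^{1/4}$, then $\psi_N(t)u_0^N$ tends to $\psi(t)u_0$ in $H^{1/4}$ for every $t$.
\end{proposition}

\begin{proof}
Fix $T\ge1$ and put $r=1+\|u_0\|$. Let $b$ be the part of $u_0$ carried by the modes with $\sqrt{1+n^2}>(Tr)^4$. Then
$$\|b\|\le r,\qquad\|b\|_{L^2}\le T^{-1},\qquad\|u_0-b\|_{H^1}\le T^3r^4 .$$
The function $z(t)=\psi_N(t)u_0-b$ lies in $E_N$ and solves $\partial_tz=\Pi_NX(z+b)$. By \eqref{lip}, it is $\mathcal C^1$ with values in $H^1$. The two identities \eqref{energy} and the embedding $H^1\subset L^\infty$ give
\begin{align*}
\Big|\frac{d}{dt}\|z\|_{H^1}^2\Big|&=2\Big|\int_\T\Big(bz+b+\frac{b^2}2\Big)\partial_xz\Big|\\
&\le C\big(T^{-1}\|z\|_{H^1}+r^2\big)\|z\|_{H^1}\le C\big(T^{-1}\|z\|_{H^1}^2+Tr^4\big).
\end{align*}
By Gronwall's lemma, $\|z(t)\|_{H^1}^2\le C(T^6r^8+T^2r^4)$ as long as $|t|\le T$. Global existence follows, and $T=1+|t|$ gives \eqref{bound}.

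Now let $u_N(t)=\psi_N(t)u_0^N$ and $u(t)=\psi(t)u_0$, so that
$$\partial_t(u_N-u)=X(u_N)-X(u)-(1-\Pi_N)X(u_N).$$
Use \eqref{lip}, \eqref{bound} and $\|(1-\Pi_N)w\|\le N^{-3/4}\|w\|_{H^1}$. On $[-T,T]$, the right hand side has norm at most $L(\|u_N-u\|+N^{-3/4})$, with $L$ independent of $N$. Gronwall's lemma gives the convergence.
\end{proof}

\section{Transport of a Gaussian vector}

A divergence free vector field which is tangent to the spheres preserves the standard Gaussian measure. The next statement says that a nearby divergence free field almost preserves it, with a constant that does not depend on the dimension.

\begin{proposition}\label{gauss}
Let $g$ be a standard Gaussian vector in a finite dimensional Euclidean space. Let $Y$ and $Y_0$ be divergence free polynomial vector fields of degree at most $2$. Assume that $x\cdot Y_0(x)=0$ for all $x$ and that the flow $\Phi$ of $Y$ is global. Let $t\in\R$ and $B\ge0$, and let $f$ be a continuous function such that $\E|f(\Phi(s)g)|^2\le B^2$ for $|s|\le|t|$. Then
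$$|\E f(\Phi(t)g)-\E f(g)|\le\sqrt3\,B\,|t|\,\big(\E|Y(g)-Y_0(g)|^2\big)^{1/2}.$$
\end{proposition}

\begin{proof}
Let $\rho$ be the density of $g$ and $R(x)=x\cdot Y(x)$. Since $\nabla\rho=-x\rho$,
$$\rho(\Phi(-t)y)-\rho(y)=\int_0^t(R\rho)(\Phi(-s)y)\,ds .$$
Multiply by $f(y)$ and integrate in $y$. By Liouville's theorem, $\Phi(s)$ preserves the Lebesgue measure, so that
\begin{equation}\label{liouville}
\E f(\Phi(t)g)-\E f(g)=\int_0^t\E\big[f(\Phi(s)g)\,R(g)\big]\,ds .
\end{equation}
Here $\E|f(\Phi(s)g)R(g)|\le B(\E R(g)^2)^{1/2}$, which also justifies the use of Fubini's theorem.

It remains to show that $\E R^2\le3\,\E|D|^2$, where $D=Y-Y_0$ and all functions are evaluated at $g$. The polynomial $R$ has degree at most $3$. Expand it as $\sum_{|\alpha|\le3}c_\alpha h_\alpha$ on the orthonormal Hermite polynomials. The derivative $\partial_j$ lowers $\alpha_j$ by one and multiplies by $\sqrt{\alpha_j}$, hence
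$$\E|\nabla R|^2=\sum_{|\alpha|\le 3}|\alpha|\,c_\alpha^2\le3\,\E R^2 .$$
Since $R(x)=x\cdot D(x)$ and $\operatorname{div}D=0$, an integration by parts against $\rho$ gives
$$\E R^2=\E[g\cdot RD]=\E\operatorname{div}(RD)=\E[\nabla R\cdot D]\le(3\,\E R^2)^{1/2}(\E|D|^2)^{1/2},$$
which is the required inequality.
\end{proof}

\section{Evolution of the statistics}

Proposition \ref{gauss} is now applied in $E_N$ equipped with the scalar product of $H^1$, for which $\Pi_N\varphi$ is a standard Gaussian vector. A linear change of unknown moves the perturbation from the measure to the vector field.

\subsection{The perturbation in finite dimension}

Write $\delta=\|V\|_{\mathcal C^1}\le1/2$. The functions $y\mapsto(1+y)^{\pm1/2}$ have derivatives bounded by $\sqrt2$ on $[-\frac12,\frac12]$, so $\|m-1\|_{\mathcal C^1}\le\sqrt2\,\delta$. It follows that
\begin{equation}\label{mult}
\|(m-1)u\|_{H^s}\le\sqrt2\,\delta\,\|u\|_{H^s},\qquad0\le s\le1 .
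\end{equation}
This is clear for $s=0$, comes from the Leibniz rule for $s=1$, and holds in between by interpolation.

\begin{definition}
For finite $N$, let $M_N$ be the operator $u\mapsto\Pi_N(mu)$ on $E_N$. By \eqref{mult}, $M_N-1$ has norm at most $1/\sqrt2$ in $H^1$, so $M_N$ has an inverse of norm at most $4$ in $H^1$. Set
$$Y_N(u)=M_N^{-1}X_N(M_Nu).$$
\end{definition}

\begin{lemma}\label{close}
The field $Y_N$ is polynomial of degree at most $2$ and divergence free. Its flow is $M_N^{-1}\psi_N(t)M_N$, and for all $u\in E_N$,
$$\|Y_N(u)-X_N(u)\|_{H^1}\le C\delta(1+\|u\|)^2 .$$
\end{lemma}

\begin{proof}
A linear change of unknown preserves the degree and the trace of the differential, and it conjugates the flows. With \eqref{div}, this gives the first assertions. The estimate follows from \eqref{lip}, \eqref{mult} and
$$Y_N(u)-X_N(u)=M_N^{-1}\Big(X_N(M_Nu)-X_N(u)-(M_N-1)X_N(u)\Big).$$
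\end{proof}

\subsection{Stability and invariance}

Both theorems of the introduction are particular cases of the following one.

\begin{theorem}\label{general}
Let $k\ge0$ and let $F:L^2\to\mathbb C$ be continuous, with $|F(u)|\le a(1+\|u\|_{L^2})^k$. Then for all $t\in\R$,
$$|\E F(\psi(t)(m\varphi))-\E F(m\varphi)|\le C_k\,a\,\|V\|_{\mathcal C^1}\,|t|\,(1+|t|)^{3k},$$
where $C_k$ depends only on $k$.
\end{theorem}

\begin{proof}
By Minkowski's inequality, $\|\varphi\|^2=\sum_n(1+n^2)^{-3/4}g_n^2$ has finite moments of all orders. Let $u_0^N=M_N\Pi_N\varphi$. By \eqref{mult}, almost surely $\|u_0^N\|\le2\|\varphi\|$ and $u_0^N\to m\varphi$ in $H^{1/4}$. By \eqref{bound},
\begin{equation}\label{dom}
|F(\psi_N(s)u_0^N)|\le C_k\,a\,(1+|t|)^{3k}(1+\|\varphi\|)^{4k}\qquad\text{for }|s|\le|t| .
\end{equation}
Apply Proposition \ref{gauss} in $(E_N,\langle\cdot,\cdot\rangle_{H^1})$ with
$$g=\Pi_N\varphi,\qquad Y=Y_N,\qquad Y_0=X_N,\qquad f=F\circ M_N .$$
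The assumptions on the fields hold by \eqref{energy}, \eqref{div} and Lemma \ref{close}. That lemma also gives $\E\|Y_N(g)-X_N(g)\|_{H^1}^2\le C\delta^2$. Since $f(\Phi(s)g)=F(\psi_N(s)u_0^N)$, the bound \eqref{dom} allows $B=C_k\,a(1+|t|)^{3k}$. Therefore
$$|\E F(\psi_N(t)u_0^N)-\E F(u_0^N)|\le C_k\,a\,\delta\,|t|\,(1+|t|)^{3k}.$$
Let $N\to\infty$. Proposition \ref{flow} gives almost sure convergence inside both expectations, and \eqref{dom} provides the domination.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $F(u)=e^{i\langle\lambda,u\rangle}-1$ satisfies both $|F(u)|\le2$ and $|F(u)|\le\|\lambda\|_{L^2}\|u\|_{L^2}$. Apply Theorem \ref{general} with $k=0$ and with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
With $V=0$ and $k=0$, Theorem \ref{general} says that $\psi(-t)\varphi$ has law $\mu$. Conclude with $\psi(t)A=\psi(-t)^{-1}A$.
\end{proof}

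\begin{remark}
The case $k=0$ is a bound in total variation: for every Borel set $A$,
$$|\mu_V(\psi(t)A)-\mu_V(A)|\le C\|V\|_{\mathcal C^1}|t| .$$
The case $k=1$ allows any Lipschitz function in place of $x\mapsto e^{ix}$. The case $k=2$, with $F(u)=\langle u,e_n\rangle\langle u,e_p\rangle$, shows that the mean squared amplitudes and the correlations between modes move by at most $C\|V\|_{\mathcal C^1}|t|(1+|t|)^6$, uniformly in $n$ and $p$.
\end{remark}

\subsection{Behaviour at small times}

This last statement is not needed for the theorems. It justifies the end of Remark \ref{compare}.

\begin{proposition}\label{sharp}
If $V$ is not constant, there is $\lambda\in L^2$ such that $\partial_tZ_V(\lambda,0)\ne0$. In particular, $Z_V(\lambda,t)-Z_V(\lambda,0)$ is not $o(|t|)$ as $t\to0$.
\end{proposition}

\begin{proof}
The bounds \eqref{lip} and \eqref{bound} allow differentiation under the expectation:
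$$\partial_tZ_V(\lambda,0)=i\,\E\big[\langle\lambda,X(m\varphi)\rangle\,e^{i\langle\lambda,m\varphi\rangle}\big].$$
Let $\lambda_0=K(m^2)$, which is not zero since $m^2$ is not constant. The variable $\varphi(x)$ is centred, and its variance $\kappa=\frac1{2\pi}\sum_n(1+n^2)^{-1}$ does not depend on $x$. Hence $\E X(m\varphi)=-\frac\kappa2\lambda_0$. By dominated convergence,
$$\lim_{\theta\to0}\frac1\theta\,\partial_tZ_V(\theta\lambda_0,0)=-\frac{i\kappa}2\|\lambda_0\|_{L^2}^2\ne0 ,$$
so $\lambda=\theta\lambda_0$ works for small $\theta\ne0$.
\end{proof}

\end{document}
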